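\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{array}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbf P}
\newcommand{\angs}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Open orbits on multiple flag varieties]{Open orbits on multiple flag varieties:\\ a short proof of Devyatov's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple algebraic group not of type $A$, and $P\subset G$ be a non-maximal
parabolic subgroup. Devyatov determined when $G$ has an open orbit on $(G/P)^n$. We give a
short proof of his theorem that does not rely on Popov's classification for maximal $P$.
The main tools are a cross ratio of extremal weight coordinates and Witt's theorem for three
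lines. We also shorten the proof of the criterion for the number of orbits to be finite.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a connected simple algebraic group of rank $l$ over an algebraically closed field
$\KK$ of characteristic zero, and $P\subset G$ be a proper parabolic subgroup. The diagonal
action of $G$ on the \textit{multiple flag variety} $(G/P)^n$ has finitely many orbits for
$n\le 2$, by the Bruhat decomposition. For $n\ge 3$ even an open orbit need not exist.
The orbits do not change when $G$ is replaced by an isogenous group, and we make such
replacements freely.

We number the simple roots $\alpha_1,\ldots,\alpha_l$ as in \cite{Bou}, write $P_i$ for the
standard maximal parabolic subgroup attached to $\alpha_i$, and put
$P_I=\bigcap_{i\in I}P_i$ for $I\subseteq\{1,\ldots,l\}$. Popov found all the varieties
$(G/P_i)^n$ with an open orbit. For three factors his answer is as follows.

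\begin{theorem}[{\cite[Theorem 3]{Popov}}]\label{popov}
The group $G$ has an open orbit on $(G/P_i)^3$ exactly in the following cases:
$$
\begin{array}{c||c|c|c|c|c}
\mbox{Type of }G & A_l & B_l,\ C_l & D_l & E_6 & E_7\\
\hline
i & \mbox{any} & 1,\ l & 1,\ l-1,\ l & 1,\ 6 & 7
\end{array}
$$
\end{theorem}

Popov asked what happens for non-maximal subgroups, that is, for $|I|\ge2$. Outside type $A$
this was settled by Devyatov, and our purpose is to give a simpler proof of his result.

\begin{theorem}[{\cite[Theorem 2]{Dev}}]\label{main}
Suppose that $G$ is not of type $A$, $P$ is non-maximal, and $n\ge3$. Then $G$ has an open
orbit on $(G/P)^n$ if and only if $n=3$ and, up to conjugacy, $P$ appears in the table:
$$
\begin{array}{c|c}
\mbox{Type of }G & P\\
\hline\hline
D_l,\ l\ge 4 & P_{1,l-1},\ P_{1,l}\\
\hline
D_l,\ l\ge 4\mbox{ even} & P_{l-1,l}
\end{array}
$$
\end{theorem}

The same paper treats finiteness of the number of orbits. A $G$-variety is
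\textit{spherical} if it contains a dense orbit of a Borel subgroup.

\begin{theorem}[{\cite[Theorem 3]{Dev}}]\label{finite}
For $G$ of any type and $n\ge3$, the following are equivalent.
\begin{enumerate}
\item $G$ has finitely many orbits on $(G/P)^n$.
\item $n=3$, $P$ is maximal, and $G$ has an open orbit on $(G/P)^3$.
\item $n=3$ and $(G/P)^2$ is spherical.
\end{enumerate}
\end{theorem}

Related results are surveyed in \cite{Smi}. For open orbits in type $A$, see \cite{CG}.

The proof of Theorem \ref{main} in \cite{Dev}, the only earlier one known to us, starts from
Popov's classification, which in turn uses classification results on prehomogeneous vector
spaces. Five of the remaining cases are excluded one at a time, by decomposing a module over
a Levi subgroup and finding a rational invariant. The open orbits come from three
computations of normal forms, the longest being for $P_{1,l}$ with $l$ odd.

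Here all five cases are excluded by one cross ratio (Lemma \ref{cross}). To obtain the open
orbits, we fix one member of each of the three flags and observe that the three fibres are
the same flag variety of a smaller group. This takes one paragraph for $P_{l-1,l}$ and two for
$P_{1,l}$. Theorem \ref{popov} is not used in the proof of Theorem \ref{main}. A reader who
takes it for granted, as in \cite{Dev}, may skip Section \ref{middle} and all of Section
\ref{exceptional} but the sentence on $P_{1,6}$.

Several ingredients are borrowed. The passage to a Levi subgroup (Lemma \ref{levi}) is due
to Popov, and it is combined with rational invariants in \cite{Dev}. The classical
description of three transversal maximal isotropic subspaces by a symplectic form is also
used there. Our cross ratio is made of generalized minors in the sense of \cite{FZ}, and it
extends the triple ratio of three flags, see \cite{FG}. Reductions to a smaller group by
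fixing part of each flag appear for type $A$ in \cite{CG}, and dimension counts for
exceptional groups appear in \cite{BDEK}. The tangent space argument of Section
\ref{sectfinite} goes back to Richardson \cite{Ric}.

\section{Preliminaries}

Fix a maximal torus and a Borel subgroup $T\subset B\subset G$. Let $W$ be the Weyl group,
$w_0$ its longest element, $\pi_1,\ldots,\pi_l$ the fundamental weights, and $V(\pi_i)$ the
corresponding simple modules of the simply connected group. Define $i^*$ by
$w_0\pi_i=-\pi_{i^*}$. For $P=P_I$, let $P^-$ be the opposite parabolic subgroup containing
$T$, $\mathfrak u^-$ the Lie algebra of its unipotent radical, and $L=P\cap P^-$. The
subgroups $P$ and $P^-$ are conjugate if and only if $I=I^*$.

We use two standard facts about a surjective equivariant morphism $Y\to Z$ of irreducible
$G$-varieties with irreducible fibres. First, the image of an open orbit is an open orbit.
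Thus an open orbit on $(G/P_I)^n$ yields one on $(G/P_J)^m$ for all $J\subseteq I$ and
$m\le n$. Second, if $Gz$ is open in $Z$, then $G$ has an open orbit on $Y$ if and only if
$G_z$ has one on the fibre $Y_z$. Indeed, for $y\in Y_z$ the codimension of $Gy$ in $Y$ equals
that of $G_zy$ in $Y_z$.

\begin{lemma}[{cf.\ \cite[Proposition 2]{Popov}}]\label{levi}
Let $P=P_I$ with $I=I^*$. If one of the actions of $G$ on $(G/P)^3$, of $L$ on $G/P$, and of $L$
on $\mathfrak u^-$ has an open orbit, then all three do.
\end{lemma}

\begin{proof}
The base point of $G/P\times G/P^-\cong(G/P)^2$ has an open orbit and stabilizer $L$, and
the fibre of $(G/P)^3$ over it is $G/P$. The map $x\mapsto\exp(x)P$ is an $L$-equivariant open
embedding of $\mathfrak u^-$ into $G/P$.
\end{proof}

\begin{lemma}\label{cross}
Let $P=P_I$ with $I=I^*$, and let $i\in I$. Suppose that some weight $\mu\in W\pi_i$ other than
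$\pm\pi_i$ is a linear combination of the $\pi_j$, $j\in I$. Then $G$ has no open orbit on
$(G/P)^3$. In particular, there is no open orbit if $i^*\ne i$.
\end{lemma}

\begin{proof}
For $j\in I$ and $\nu\in W\pi_j$, the $\nu$-weight space of $V(\pi_j)$ is a line. Let $p_\nu$ be
the corresponding coordinate in a weight basis, and $D_\nu\subset G/P$ the preimage of the
hyperplane $p_\nu=0$ under $G/P\to G/P_j\subset\PP(V(\pi_j))$. Each $D_\nu$ is irreducible,
being a translate of $D_{\pi_j}$, the preimage of the unique Schubert divisor of $G/P_j$.
The $D_\nu$ are pairwise distinct. Indeed, for $w\in W$ we have $wP\notin D_\nu$ exactly when
$w\pi_j=\nu$. These $w$ form a left coset of the stabilizer of $\pi_j$, and this coset
determines $j$ and $\nu$.

Put $\lambda=\pi_i$. Since $\lambda,\mu\in W\pi_i$ and $-\lambda,-\mu\in W\pi_{i^*}$, the
cross ratio
$$
f=\frac{p_\lambda\,p_{-\lambda}}{p_\mu\,p_{-\mu}}
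$$
is a non-zero rational function on $G/P$. As $\lambda\ne\pm\mu$, it vanishes at a general
point of $D_\lambda$, so it is not constant.

Let $\nu$ be one of $\pm\lambda,\pm\mu$. Every root $\alpha$ of $L$ is orthogonal to $\nu$, so
$\nu+\alpha$ is longer than $\nu$ and is not a weight of the module in question. Hence the
root subgroups of $L$ fix $p_\nu$. Since $f$ has $T$-weight zero, it is $L$-invariant, and
Lemma \ref{levi} applies. For the last assertion take $\mu=w_0\pi_i=-\pi_{i^*}$.
\end{proof}

Let us recall the form of $\mathfrak u^-$ when $P\subset SO_N$ is the stabilizer of an
isotropic subspace $E\subset\KK^N$. Write $\KK^N=E\oplus F\oplus E^*$, where $E^*$ is an
isotropic subspace dual to $E$ and $F=(E\oplus E^*)^\bot$. Then
\begin{equation}\label{chart}
L=GL(E)\times SO(F),\qquad \mathfrak u^-\cong\Hom(E,F)\oplus\Lambda^2E^*.
\end{equation}
Lemma \ref{levi} applies unless $F=0$ and $\dim E$ is odd. If $F=0$, the point of $G/P$ given by
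$A\in\Lambda^2E^*$ is the graph of $A\colon E\to E^*$.

Finally, take three linearly independent, pairwise non-orthogonal lines in a space with a
non-degenerate symmetric or skew-symmetric form. Since $\KK$ is algebraically closed, their
spanning vectors $a_1,a_2,a_3$ can be scaled so that
\begin{equation}\label{three}
(a_1,a_2)=(a_1,a_3)=(a_2,a_3)=1.
\end{equation}
By Witt's theorem, all such triples of isotropic lines form one orbit of the isometry group.

\section{Existence of an open orbit}

In this section we prove Theorem \ref{main}. Let $P=P_I$ with $|I|\ge2$. For the subgroups in
the table,
$$
4\dim G/P=2(l-1)(l+2)>l(2l-1)=\dim G.
$$
So it is enough to prove the theorem for $n=3$, and below ``open orbit'' refers to three
factors unless a variety is named. For classical groups we use the usual coordinates
$\varepsilon_1,\ldots,\varepsilon_l$ and put $\sigma_k=\varepsilon_1+\ldots+\varepsilon_k$.

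\subsection{Groups of types $B_l$ and $C_l$}
Here $I=I^*$, and each $\pi_k$ is a multiple of $\sigma_k$. Take $j<k$ in $I$. The element of
$W$ that changes the signs of $\varepsilon_1,\ldots,\varepsilon_j$ sends $\sigma_k$ to
$\sigma_k-2\sigma_j\ne\pm\sigma_k$. By Lemma \ref{cross}, there is no open orbit.

\subsection{Groups of type $D_l$}
Let $G=SO_{2l}$, $l\ge4$. Then $G/P_l$ is one of the two families of maximal isotropic
subspaces of $\KK^{2l}$.

\subsubsection{$P\subseteq P_k$ with $2\le k\le l-2$}\label{middle}
We show that $P_k$ already gives no open orbit. Apply \eqref{chart} with $\dim E=k$ and
$\dim F\ge4$. For $(C,A)\in\mathfrak u^-$ consider the symmetric form $S(x,y)=(Cx,Cy)$ on $E$.
Every symmetric form of rank at most $3$ arises in this way. The function
$\det(A+2S)/\det(A+S)$ is $L$-invariant. Let $A$ be the direct sum of blocks
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, followed by a zero $1\times1$ block
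if $k$ is odd. Let $S=\operatorname{diag}(t,t,0,\ldots,0)$, with the last entry replaced by $1$
if $k$ is odd. The function then equals $(1+4t^2)/(1+t^2)$ for even $k$ and twice this for odd
$k$, so it is not constant.

It remains to consider $I\subseteq\{1,l-1,l\}$.

\subsubsection{$P=P_{1,l-1,l}$}
Since $\pi_l-\pi_{l-1}=\varepsilon_l$ is $W$-conjugate to $\pi_1=\varepsilon_1$, there is no open
orbit by Lemma \ref{cross}.

\subsubsection{$P=P_{l-1,l}$}
If $l$ is odd, then $l^*=l-1$, and there is no open orbit by Lemma \ref{cross}.

Let $l$ be even. A point of $G/P$ is a subspace $E\in G/P_l$ with a hyperplane in it. Project
$(G/P)^3$ to $(G/P_l)^3$. A symplectic form $A$ has an open $GL(E)$-orbit in $\Lambda^2E^*$, so by
\eqref{chart} the triple consisting of $E$, $E^*$ and the graph of $A$ has an open $G$-orbit
and stabilizer $Sp(E)$. These three spaces and their duals are all isomorphic to $E$ as
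$Sp(E)$-modules. Hence the fibre over the triple is $\PP(E)^3$. By \eqref{three}, $Sp(E)$ has an
open orbit on it, and so $G$ has one on $(G/P)^3$.

\subsubsection{$P=P_{1,l}$ or $P_{1,l-1}$}
The two subgroups differ by an automorphism of $G$, so let $P=P_{1,l}$. A point of $G/P$ is a
subspace from $G/P_l$ with a line in it. This time project $(G/P)^3$ to the variety
$(G/P_1)^3$ of triples of isotropic lines. Take isotropic vectors $a_1,a_2,a_3$ satisfying
\eqref{three}. The triple of lines $\angs{a_i}$ has an open orbit under $O_{2l}$, hence under
$G$. The Gram determinant of the $a_i$ is $2$, so $V=\angs{a_1,a_2,a_3}^\bot$ is non-degenerate of
dimension $2l-3$. The group $SO(V)$ fixes the triple.

The fibre is $X_1\times X_2\times X_3$, where $X_i$ is one family of maximal isotropic subspaces
of $a_i^\bot/\angs{a_i}$. This space contains $V$ as a non-degenerate hyperplane, and each
maximal isotropic subspace of $V$ lies in exactly one member of $X_i$. So intersection with $V$
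identifies every $X_i$, equivariantly under $SO(V)$, with the variety $X$ of maximal isotropic
subspaces of $V$. It suffices to find an open $SO(V)$-orbit on $X^3$. By Lemma \ref{levi} and
\eqref{chart} with $\dim F=1$, this amounts to an open $GL(E)$-orbit on pairs
$(c,A)\in E^*\oplus\Lambda^2E^*$. If $\dim E$ is even, a general pair is a non-zero covector and a
symplectic form. If $\dim E$ is odd, a general pair satisfies $E=\Ker A\oplus\Ker c$, with $A$
symplectic on the hyperplane $\Ker c$. In either case these pairs form one orbit. Thus $G$ has
an open orbit on $(G/P)^3$.

\subsection{Exceptional groups}\label{exceptional}
We must show that there is no open orbit, and may assume $|I|=2$. Since
$\dim G=\dim L+2\dim G/P$, an open orbit forces $3\dim L\ge\dim G$. For $G_2$, $F_4$, $E_8$ we have
$\dim G=14,52,248$ and $\dim L\le2,12,80$, so this fails. For $E_7$ we need $\dim L\ge45$, so $L$ has
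type $D_5$ and $I=\{1,7\}$ or $\{6,7\}$. For $E_6$ we need $\dim L\ge26$, so $L$ has type $D_4$ or
$A_4$, and $I=\{1,6\}$, $\{1,2\}$ or $\{1,3\}$ up to the diagram symmetry. Let $\theta$ be the
highest root.

\subsubsection{Type $E_7$, and $P=P_{1,6}$ in type $E_6$}
In type $E_7$, the reflections in $\theta=\pi_1$ and $\alpha_7=2\pi_7-\pi_6$ send $\pi_7$ to
$\pi_7-\pi_1$ and $\pi_6-\pi_7$, so Lemma \ref{cross} excludes $P_{1,7}$ and $P_{6,7}$. In type $E_6$
that lemma excludes $P_{1,6}$, because $1^*=6$.

\subsubsection{$P=P_{1,2}$ in type $E_6$}
We apply Lemma \ref{levi} to $P_2$. As $\pi_2=\theta$, the variety $G/P_2\subset\PP(\Lie G)$ is the
orbit containing all root lines. Let $(x_\alpha,h_\alpha,x_{-\alpha})$ be the $\mathfrak{sl}_2$-triple
of a root $\alpha$, and $\kappa$ the Killing form. The function
$\kappa(x,x_\theta)\kappa(x,x_{-\theta})/\kappa(x,h_\theta)^2$ is invariant under the Levi subgroup
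of $P_2$. At the point $\exp(\operatorname{ad}x_{-\alpha})x_\alpha=x_\alpha-h_\alpha-x_{-\alpha}$ it is
defined and non-zero for $\alpha=\theta$, and defined and zero for $\alpha=\alpha_2$. So there is no
open orbit.

\subsubsection{$P=P_{1,3}$ in type $E_6$}
We use the standard model of $V(\pi_1)$ as the space of triples of $3\times3$ matrices, with the
$G$-invariant cubic form $\det M_1+\det M_2+\det M_3-\tr M_1M_2M_3$; see \cite[\S39]{KMRT} and
\cite[\S7.3]{SV}. The group $SL_3^3$ maps to $G$, acting by $M_i\mapsto g_iM_ig_{i+1}^{-1}$
(indices mod $3$), and its diagonal torus maps onto $T$.

Call a plane in $V(\pi_1)$ \textit{special} if it is a $G$-translate of the sum of the weight spaces
of $\pi_1$ and $\pi_1-\alpha_1$. A point of $G/P$ is a special plane with a line in it. Two weight
vectors whose weights differ by a root span a special plane. Indeed, $W$ is transitive on the
weights, and the stabilizer $W(D_5)$ of $\pi_1$ is transitive on the $16$ roots $\alpha$ for which
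$\pi_1-\alpha$ is a weight.

Let $Y$ be the variety of triples of special planes, each with a basis. It is a principal
$H$-bundle over $(G/P)^3$, where $H$ is a Borel subgroup of $GL_2^3$. Restricting the polarization of
the cubic form to the product of the three planes gives a $G$-invariant, $GL_2^3$-equivariant map
$\tau\colon Y\to(\KK^2\otimes\KK^2\otimes\KK^2)^*$. Take the planes spanned by the matrix units
$e_{ii},e_{i,i+1}$ of the first summand. Up to a scalar, $\tau$ takes the value
$$
\det\begin{pmatrix}x_1&y_1&0\\0&x_2&y_2\\y_3&0&x_3\end{pmatrix}=x_1x_2x_3+y_1y_2y_3 .
$$
The tangent space to the $GL_2^3$-orbit of this form contains all eight monomials, so $\tau$ is
dominant. An open $G$-orbit on $(G/P)^3$ would therefore give a dense $H$-orbit in a space of
dimension $8$. This is impossible, since $\dim H=9$ and a two-dimensional torus of scalars acts
trivially. Theorem \ref{main} is proved.

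\section{Finite number of orbits}\label{sectfinite}

\begin{lemma}\label{restrict}
Let $P=P_I$ and let $M\supseteq T$ be the Levi subgroup of a standard parabolic subgroup. If $G$ has
finitely many orbits on $(G/P)^n$, then $M$ has an open orbit on $Y=(M/(M\cap P))^n$.
\end{lemma}

\begin{proof}
The connected centre $S$ of $M$ fixes the irreducible subvariety $Y\subseteq(G/P)^n$ pointwise.
By finiteness, there is $y\in Y$ such that $Gy$ contains a neighbourhood of $y$ in $Y$. Put
$\mathfrak g=\Lie G$. Taking $S$-invariants is exact, so
$$
T_yY\subseteq(\mathfrak g\cdot y)^S=\mathfrak g^S\cdot y=(\Lie M)\cdot y .
$$
Hence $My$ is open in $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $P=P_I$ and assume (1). Take $M$ with a single simple root $\alpha_i$, $i\in I$. By Lemma
\ref{restrict}, $PGL_2$ has an open orbit on $(\PP^1)^n$, so $n=3$. If $|I|\ge2$, join two vertices
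of $I$ by a path in the Dynkin diagram that contains no other vertex of $I$, and let $M$ correspond
to this path. Then $M$ is not of type $D$, and $M\cap P$ is the parabolic subgroup given by the two
ends of the path. So $M$ has no open orbit on $(M/(M\cap P))^3$, by the last assertion of Lemma
\ref{cross} in type $A$ and by Theorem \ref{main} otherwise. This contradicts Lemma \ref{restrict}.
Hence $P$ is maximal. One of the finitely many orbits is open, and (2) follows.

The other two implications are quoted from the literature, as in \cite{Dev}. For every entry of
Theorem \ref{popov}, the variety $(G/P_i)^2$ is spherical by Littelmann's classification
\cite{Litt}, so (2) implies (3). A spherical variety has finitely many $B$-orbits \cite{Bri,Vin}.
Under (3), therefore, $P$ has finitely many orbits on $(G/P)^2$, which is (1).
\end{proof}

\end{document}
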